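# The Bernstein–Gel'fand–Gel'fand correspondence by leading terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fløystad's form of the BGG correspondence: the adjoint equivalence between the bounded derived category of coherent sheaves on projective space and the homotopy category of Tate resolutions, with its formula in terms of sheaf cohomology. Two leading-term arguments show that the socle of a Tate resolution is quasi-isomorphic to the Čech complex of the associated complex of sheaves. They immediately make both the unit and the counit invertible.

## 1. Introduction

Let $k$ be any field. Let $W$ be a vector space with basis $x_0,\dots,x_n$, and let $V=W^*$ have the dual basis $e_0,\dots,e_n$. Put
$$S=\operatorname{Sym}W,\qquad E=\textstyle\bigwedge V,\qquad \omega=\operatorname{Hom}_k(E,k),\qquad \mathbb P=\operatorname{Proj}S,$$
with $\deg x_i=\deg e_i=1$. All modules are graded left modules.

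An $E$-module is *cofree* if it is a direct sum of twists of $\omega$. The *socle* $\operatorname{soc}N$ of an $E$-module $N$ is the subspace killed by $V$. A complex of cofree modules is *minimal* if its differential vanishes on its socle. We use four categories:

- $\mathsf D$ is the unbounded derived category of quasi-coherent sheaves on $\mathbb P$.
- $\mathsf D_{b,\mathrm{coh}}\subset\mathsf D$ is the full subcategory of complexes with bounded coherent cohomology.
- $\mathsf K$ is the homotopy category of exact complexes of cofree $E$-modules.
- $\mathsf K^\circ\subset\mathsf K$ is the full subcategory of complexes with finite-dimensional terms, the *Tate resolutions*.

Section 2 recalls the Koszul functors $F$ (from $E$ to $S$) and $G$ (from $S$ to $E$), and the Čech complex $C(\mathcal F)$ of $\bigoplus_q\mathcal F(q)$. Set
$$\Phi(I)=\widetilde{F(I)},\qquad T(\mathcal F)=G(C(\mathcal F)).$$

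**Theorem.**

1. *The functors $\Phi:\mathsf K\to\mathsf D$ and $T:\mathsf D\to\mathsf K$ form an adjoint equivalence of triangulated categories, with $\Phi$ left adjoint.*

2. *The complex $T(\mathcal F)$ is homotopy equivalent to a minimal complex $T_{\min}(\mathcal F)$, unique up to isomorphism, and*
$$T_{\min}(\mathcal F)^p\cong\bigoplus_r\omega(p-r)\otimes\mathbb H^r(\mathcal F(p-r)).$$

3. *The functors $\Phi$ and $T_{\min}$ restrict to an adjoint equivalence between $\mathsf K^\circ$ and $\mathsf D_{b,\mathrm{coh}}$. On the latter category, $T_{\min}\cong G_{\min}\circ\tau\mathbf R\Gamma_*$.*

In the last formula, which uses Fløystad's notation, $G_{\min}(M)$ is the minimal complex homotopy equivalent to $G(M)$, and $\tau$ is a truncation that preserves cohomology.

### Previous work

The correspondence is due to Bernstein, Gel'fand and Gel'fand [BGG]; see also [GM, IV.3]. Part 3, and part 2 for coherent sheaves, are the main results of Fløystad [F1, Theorems 3.2.1 and 3.3.1]. The cohomology formula was found independently by Eisenbud and Schreyer; see [EFS, Theorem 4.1]. Jørgensen [J] proved an unbounded equivalence, also for noncommutative projective spaces.

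Fløystad's proof imports the Koszul duality theorems of [F2]. It also uses generation of the derived category by line bundles, induction on $n$, and Serre vanishing.

The simplest earlier proof I know is Coandă's [Co], which avoids Koszul duality. For full faithfulness, he reduces by two dévissages to $\operatorname{Ext}_E(k,k)$, computes these groups, and shows by induction that the functor is bijective on them. For essential surjectivity, he uses finite resolutions by sums of line bundles, hence the syzygy theorem, and two further inductions.

Brown and Erman [BE] construct the Tate resolution of a sheaf as a derived direct image of a Koszul complex. This gives its exactness and the cohomology formula quickly. Steps 1 and 4 below use the same idea.

### What is new

The contribution is the proof. For $I\in\mathsf K$, consider the two evident maps
$$\operatorname{soc}I\longrightarrow F(I)\longrightarrow C(\Phi I).$$
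The first is a quasi-isomorphism because $I$ is cofree: one cancels the highest term of a polynomial. The second is a quasi-isomorphism because $I$ is exact: one cancels the lowest term of an inverse polynomial. The counit is invertible because it comes from a retraction of the first map. The unit is invertible because its restriction to socles is the composite of the two maps.

Coandă also proves a formula for the socle first [Co, Lemma 6(b)], and I owe that order of argument to him. Here the formula is proved directly on chains, and no separate argument for full faithfulness or essential surjectivity is needed.

The proof uses no Koszul duality theorem, generating set, syzygy theorem, Ext computation, Serre vanishing or spectral sequence. Part 1 rests on the textbook properties of Koszul and Čech complexes. Serre's finiteness theorem enters once, to show that $T_{\min}$ has finite-dimensional terms in part 3.

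## 2. Definitions and standard facts

### Cofree modules

The module $\omega\otimes U=\operatorname{Hom}_k(E,U)$, with action $(ef)(a)=f(ae)$, is injective and has socle $U$. Every nonzero $E$-module has a nonzero socle, so a map that is injective on the socle is injective. It follows that every injective module $J$ is isomorphic to $\omega\otimes\operatorname{soc}J$.

### The Koszul functors

These are the functors of [BGG] and [F1, §1.3], with the signs written out. For a complex $N$ of $E$-modules, put
$$F(N)^r=\bigoplus_{p+q=r}S(q)\otimes N^p_q .$$
Its differential is $\partial=1\otimes d+\xi$, where
$$\xi(s\otimes y)=(-1)^p\sum_i x_is\otimes e_iy\qquad(y\in N^p).$$

For a complex $M$ of $S$-modules, put
$$G(M)^p=\bigoplus_{r+q=p}\omega(q)\otimes M^r_q .$$
We view $f\in G(M)^p$ as a linear map $E\to\bigoplus_{r+q=p}M^r_q$ and set
$$(df)(a)=d_M(f(a))-(-1)^p\sum_i x_if(e_ia).\tag{1}$$

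Both functors preserve short exact sequences, shifts, cones and homotopies. We identify the (cohomological, internal) bidegree $(p,q)$ over $E$ with the bidegree $(p+q,-q)$ over $S$. Then, as complexes of vector spaces,
$$\operatorname{soc}G(M)=M.\tag{2}$$

There are three natural maps:
$$\begin{aligned}
\iota&:\operatorname{soc}N\to F(N),&\iota(y)&=1\otimes y,\\
\eta&:N\to GF(N),&\eta(y)(a)&=1\otimes ay,\\
\epsilon&:FG(M)\to M,&\epsilon(s\otimes f)&=sf(1).
\end{aligned}$$
They are linear over $k$, $E$ and $S$ respectively. The first is a chain map because $\xi\iota=0$. The others are chain maps because, for $y\in N^p$ and $f\in G(M)^p$,
$$(d\eta(y))(a)=\partial(1\otimes ay)-\xi(1\otimes ay)=1\otimes a\,dy,$$
$$\epsilon\partial(s\otimes f)=s\,(df)(1)+(-1)^p\sum_i x_isf(e_i)=s\,d_M(f(1)).$$

We use two facts about the Koszul complex on $x_0,\dots,x_n$ [BH, §1.6].

**(K1)** With coefficients in $S$, it resolves $k$. This complex is $F(\omega)$. Hence, for cofree $J$, the homology of $(S\otimes J,\xi)$ is $1\otimes\operatorname{soc}J$, and $\xi$ becomes exact after sheafification.

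**(K2)** With coefficients in any module, its homology is killed by every $x_i$. Hence it is exact if some $x_i$ acts bijectively on the module.

### The Čech complex

Let $C^0\to\dots\to C^n$ be the Čech complex of $\bigoplus_q\mathcal O(q)$ for the cover by the sets $\{x_i\ne0\}$. The augmented complex $S\to C^0\to\dots\to C^n$ is the tensor product over $k$ of the two-term complexes $k[x_i]\hookrightarrow k[x_i^{\pm1}]$. The Künneth formula therefore gives an exact sequence
$$0\to S\to C^0\to\dots\to C^n\to S^-\to0,\tag{3}$$
where $S^-=\bigotimes_i k[x_i^{\pm1}]/k[x_i]$ lives in negative degrees.

For a complex $\mathcal F$ of quasi-coherent sheaves, let $C(\mathcal F)$ be the total Čech complex of $\bigoplus_q\mathcal F(q)$, with sign $(-1)^p$ on the Čech differential of $\mathcal F^p$. This functor preserves shifts, cones and homotopies. We use the following standard facts [Ha, II.5 and III.4]. They need no boundedness assumption, because the cover is finite.

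**(C1)** The functor $C$ preserves quasi-isomorphisms and computes $\mathbf R\Gamma_*$. In particular, $H^r(C(\mathcal F))_q=\mathbb H^r(\mathcal F(q))$.

**(C2)** We have $C(\widetilde M)=M\otimes_SC^\bullet$, so $S\to C^0$ induces a map $\alpha:M\to C(\widetilde M)$. The Čech resolution is a natural quasi-isomorphism $\beta:\mathcal F\to\widetilde{C(\mathcal F)}$, and $\beta=\widetilde\alpha$ when $\mathcal F=\widetilde M$.

## 3. Two elementary lemmas

Both lemmas are well known; the first is the acyclic assembly lemma [W, 2.7.3]. Call an operator *exact* if its kernel equals its image.

**Lemma 1 (leading terms).** *Let $Q=\bigoplus_{m\in\mathbb Z}Q_m$ carry a square-zero operator $\partial=\partial_0+\partial_1$, with $\partial_jQ_m\subset Q_{m+j}$. Then $\partial$ is exact in either of the following cases:*

*(a) $\partial_1$ is exact and $Q_m=0$ for $m\ll0$;*

*(b) $\partial_0$ is exact and $Q_m=0$ for $m\gg0$.*

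*Proof.* Let $z\ne0$ be a cycle. In case (a), its highest component $z_m$ satisfies $\partial_1z_m=0$, so $z_m=\partial_1w$ with $w\in Q_{m-1}$. The cycle $z-\partial w$ lies in degrees less than $m$.

In case (b), its lowest component $z_m$ satisfies $\partial_0z_m=0$, so $z_m=\partial_0w$ with $w\in Q_m$. The cycle $z-\partial w$ lies in degrees greater than $m$.

In both cases we reach zero after finitely many repetitions. ∎

**Lemma 2.** *Every complex $I$ of cofree modules is homotopy equivalent to a minimal one. A chain map between complexes of cofree modules is a homotopy equivalence if it is a quasi-isomorphism on socles.*

*Proof.* Choose a graded complement $U^p$ to the cycles in $\operatorname{soc}I^p$. Put $J^p=\omega\otimes U^p$, and extend the inclusion $U^p\subset I^p$ to a map $j:J^p\to I^p$. Let $B$ be the contractible complex with $B^p=J^p\oplus J^{p-1}$ and $d(a,b)=(0,a)$.

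The chain map $B\to I$ given by $(a,b)\mapsto ja+djb$ is injective on socles. It is therefore injective and split in each term, so $I\to I/B$ is a homotopy equivalence. The complex $I/B$ is minimal, because its socle is $\operatorname{soc}I/\operatorname{soc}B$ and $\operatorname{soc}B$ contains $d(\operatorname{soc}I)$.

For the second assertion, the cone of the map has exact socle. A minimal complex homotopy equivalent to this cone has zero socle, and so is zero. ∎

## 4. The socle computes the Čech complex

**Proposition 3.** *Let $I$ be a complex of $E$-modules.*

*(a) If the terms of $I$ are cofree, then $\iota:\operatorname{soc}I\to F(I)$ is a quasi-isomorphism.*

*(b) If $I$ is exact, then $\alpha:F(I)\to C(\Phi I)$ is a quasi-isomorphism.*

*Proof.* (a) Grade $(S\otimes I)/\iota(\operatorname{soc}I)$ by the degree in $S$, which is bounded below. Then $\partial_0=1\otimes d$ and $\partial_1=\xi$. On this quotient $\xi$ is exact by (K1). Apply Lemma 1(a).

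(b) Grade $F(I)\otimes_SS^-=S^-\otimes I$ by the degree in $S^-$, which is bounded above. Again $\partial_0=1\otimes d$ and $\partial_1=\xi$. Now $\partial_0$ is exact by hypothesis, so this complex is exact by Lemma 1(b).

Tensor (3) with $F(I)$, whose terms are free. The total complex is exact by Lemma 1(a), with the grading given by position in (3). Up to shift and signs, it contains $F(I)\otimes_SS^-$ as a subcomplex, and the quotient is the cone of $\alpha$. Hence that cone is exact. ∎

The cohomological form of (a) appears in [F1, Example 1.7.2], where it is deduced from [F2].

## 5. Proof of the theorem

**Step 1: the functors are defined.** The functor $\Phi$ preserves homotopies, so it is defined on $\mathsf K$.

Let $M=C(\mathcal F)$. Grade $G(M)=\operatorname{Hom}_k(E,M)$ by placing $\operatorname{Hom}_k(E_t,M)$ in degree $-t$. The two terms of (1) are then $\partial_0$ and $\partial_1$, and $\partial_1$ is, up to signs, the Koszul differential with coefficients in $M$. Each term of $M$ is a sum of modules on each of which some $x_i$ acts bijectively. By (K2) and Lemma 1(a), $T(\mathcal F)$ is exact.

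By (2) and Lemma 2, $G$ turns quasi-isomorphisms into homotopy equivalences. By (C1), so does $T$. Thus $T$ defines a functor $\mathsf D\to\mathsf K$. Both $T$ and $\Phi$ preserve shifts and cones, so they are triangulated.

**Step 2: the counit.** For any complex $M$ of $S$-modules, the composite
$$M=\operatorname{soc}G(M)\xrightarrow{\ \iota\ }FG(M)\xrightarrow{\ \epsilon\ }M$$
is the identity. By Proposition 3(a), $\epsilon$ is a quasi-isomorphism. Taking $M=C(\mathcal F)$ and sheafifying gives a natural isomorphism in $\mathsf D$,
$$v_{\mathcal F}=\beta^{-1}\circ\widetilde\epsilon:\Phi T(\mathcal F)\longrightarrow\mathcal F .$$

**Step 3: the unit.** For $I\in\mathsf K$, consider the natural map
$$u_I=G(\alpha)\circ\eta:I\longrightarrow GF(I)\longrightarrow GC(\Phi I)=T\Phi(I).$$
On socles it is $\alpha\circ\iota$, which is a quasi-isomorphism by Proposition 3. By Lemma 2, $u_I$ is a homotopy equivalence.

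The composite $\epsilon\circ F(u_I)$ sends $s\otimes y$ to $s\,\alpha(1\otimes y)$, so it equals $\alpha$. Sheafifying and using (C2) gives $v_{\Phi I}\circ\Phi(u_I)=\mathrm{id}$. For natural isomorphisms, either triangle identity implies the other. Both $u$ and $v$ commute with shifts. This proves part 1.

**Step 4: the terms.** Lemma 2 provides $T_{\min}(\mathcal F)$. It is unique up to isomorphism, because a homotopy equivalence between minimal complexes is bijective on socles and hence bijective.

By minimality and (2), the socle of $T_{\min}(\mathcal F)$ is the cohomology of $C(\mathcal F)$. Explicitly,
$$\bigl(\operatorname{soc}T_{\min}(\mathcal F)^p\bigr)_{-q}\cong H^{p-q}(C(\mathcal F))_q=\mathbb H^{p-q}(\mathcal F(q)).$$
A cofree module is determined by its socle, so part 2 follows.

The chosen homotopy equivalences make $T_{\min}$ a functor isomorphic to $T$. On $\mathsf D_{b,\mathrm{coh}}$, the functors $C$ and $\tau\mathbf R\Gamma_*$ to the derived category of $S$-modules are isomorphic by (C1). Since $G$ turns quasi-isomorphisms into homotopy equivalences, $T_{\min}\cong G_{\min}\circ\tau\mathbf R\Gamma_*$ there.

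**Step 5: finiteness.** It remains to check that the functors respect the two full subcategories.

Let $\mathcal F\in\mathsf D_{b,\mathrm{coh}}$. The spaces $\mathbb H^r(\mathcal F(q))$ are finite-dimensional, and they vanish for $r$ outside a finite interval independent of $q$. For a coherent sheaf, this follows from Serre's finiteness theorem [Ha, III.5.2(a)] and the length of the Čech complex. The general case follows by truncation. By part 2, $T_{\min}(\mathcal F)\in\mathsf K^\circ$.

Conversely, let $I\in\mathsf K^\circ$, and regard $Z=\ker d^0=\operatorname{im}d^{-1}$ as a subcomplex in degree $0$. As in [F1, Lemma 3.1.1] and [Co, Lemma 6(a)], we compare $I$ with $Z$. We have $I/Z=I'\oplus I''$, where
$$I'=(\cdots\to I^{-2}\to I^{-1}\to0),\qquad I''=(0\to I^0/Z\to I^1\to\cdots).$$
Grade the stalks of $\Phi(I')$ and $\Phi(I'')$ by the index $p$ of $I^p$. This time $\partial_0=\xi$ and $\partial_1=1\otimes d$.

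The complex $\Phi(I')$ is exact by (K1) and Lemma 1(b). The complex $\Phi(I'')$ is exact by Lemma 1(a), since $I''$ is exact. Therefore
$$\Phi(Z)\longrightarrow\Phi(I)\quad\text{is a quasi-isomorphism.}\tag{4}$$
Since $Z$ is finite-dimensional, $\Phi(Z)$ is a bounded complex of vector bundles. Thus $\Phi(I)\in\mathsf D_{b,\mathrm{coh}}$, which proves part 3. ∎

## 6. Two complements

**The version for $D^b(\operatorname{coh}\mathbb P)$.** For any noetherian scheme, the natural functor from $D^b(\operatorname{coh})$ to the category of quasi-coherent complexes with bounded coherent cohomology is an equivalence [Hu, Proposition 3.5]. Hence part 3 and (4) show that $I\mapsto\Phi(\ker d_I^0)$ is an equivalence
$$\mathsf K^\circ\longrightarrow D^b(\operatorname{coh}\mathbb P),$$
with inverse $T_{\min}$. This is [F1, Corollary 3.2.3]. Under the standard identification of $\mathsf K^\circ$ with the stable category of finite-dimensional $E$-modules, given by $I\mapsto\ker d^0_I$, it is the original theorem of [BGG].

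**The linear part of the differential.** Proposition 3 also shows that the linear part of the differential of $I=T_{\min}(\mathcal F)$ is given, up to sign, by multiplication on sheaf cohomology. This is the second half of the Eisenbud–Fløystad–Schreyer theorem as stated in [Co, Theorem 10].

Write $I^p=\operatorname{Hom}_k(E,\operatorname{soc}I^p)$. For $y\in\operatorname{soc}I^p$, let $y_i\in I^p$ be the function supported on $V$ with $y_i(e_j)=\delta_{ij}y$. Then $e_jy_i=\delta_{ij}y$. Since $dy=0$, the element $dy_i$ lies in the socle. The maps $y\mapsto dy_i$ are the coefficients of the linear part of $d$. In $F(I)$ we have
$$\partial(1\otimes y_i)=1\otimes dy_i+(-1)^p\,x_i\otimes y .$$
Proposition 3(a) and Step 2 give isomorphisms
$$\operatorname{soc}I\cong H(F(I))\cong\bigoplus_{r,q}\mathbb H^r(\mathcal F(q)),$$
the second of which is $S$-linear. Under them, the displayed boundary says that $dy_i=(-1)^{p+1}x_iy$, as claimed.
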